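# Gravitational wave heating and damping with viscous back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous shell close to a source of gravitational waves (GWs) has been predicted to heat in proportion to its viscosity and to damp the waves exponentially. We treat the problem to all orders in the viscosity. For every radiative multipole of a static relativistic star, we show that the usual heating rate is an upper bound, and that the damping is governed by a different integral, which is suppressed in the near zone. On a flat background we show that near-zone heating saturates at a value fixed by the density, and that this bound is sharp to within 7%. For the published model of a binary neutron star merger, the maximum heating falls by a factor of at least 7500, and complete damping is replaced by an amplitude factor of at least 0.44. We also obtain bounds for core-collapse supernovae and primordial GWs.

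## I. Introduction

Shear viscosity allows matter to absorb GWs. Hawking [1] found that the power in a plane wave crossing a fluid of viscosity $\eta$ obeys

$$
\frac{d\dot E_{GW}}{dr}=-\frac{16\pi G}{c^3}\,\eta\,\dot E_{GW}. \tag{1}
$$

Refs. [2,3] found much stronger dissipation in matter lying within a wavelength of the source. Bishop, Kakkat, Kubeka, Naidoo and van der Walt [4] applied this result to binary neutron star (BNS) mergers, core-collapse supernovae (CCSNe) and primordial GWs. They concluded that a post-merger signal could be damped completely, with a temperature rise of up to $3\times10^{22}$ K. Extensions to curved backgrounds [5,6] and higher multipoles [7] have given still larger effects.

These calculations take the fluid motion to be unaffected by viscosity, and they deduct the heat from the outgoing wave. In this paper we remove both assumptions, with three results.

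(a) On a general static star, heating and damping are different quantities, and we bound each at any viscosity. The large near-zone heating is paid for by additional work done by the source.

(b) In the model of Ref. [4], the near-zone parts of both effects have bounds that do not depend on the viscosity.

(c) In the Newtonian near zone, frequency-averaged forms of these bounds hold for any stable shell, with pressure, self-gravity and resonances included.

Section II reviews earlier work, and Sec. III derives the results. Section IV applies them to the three scenarios of Ref. [4], and Sec. V concludes.

## II. Previous work

Consider a quadrupolar wave of angular frequency $\omega=2\pi f$ on a Minkowski background, and a shell $r_i<r<r_o$ of density $\rho$. Put $x=\omega r/c$. If the fluid moves on geodesics, the ratio of heating power to GW power is [2]

$$
R_0=\frac{16\pi G}{c^3}\int\eta\,D_2(x)\,dr,\qquad
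D_2=1+\frac{2}{x^2}+\frac{9}{x^4}+\frac{45}{x^6}+\frac{315}{x^8}. \tag{2}
$$

(The temperature formula in Ref. [4] corresponds to half this rate. We use Eq. (2), which agrees with Eq. (1) and Ref. [7].) Subtracting the heat layer by layer gives the damping law used in Ref. [4] for the rescaled amplitude $H$,

$$
H(r_o)/H(r_i)=e^{-R_0/2}. \tag{3}
$$

Refs. [5,6] compute the corresponding rate numerically on Schwarzschild and general static spherical backgrounds. Ref. [7] treats arbitrary $\ell$ in flat space, and estimates from a plane wave that viscous back-reaction is negligible when $\eta\ll\rho c^2/\omega$. The scattering of an *incident* GW by a viscous star has been computed with back-reaction in Ref. [8].

Several ideas used below come from other settings. The distinction between radiated power and near-field transfer to an absorber is standard in molecular fluorescence [9], and power balance has been used to bound optical response [10]. Sum rules and viscosity-independent frequency averages are known in tidal theory [11], and positivity of the response has been used to bound Love numbers [12]. Baym, Patil and Pethick [13] showed that cosmological damping is at most of the order of the Hubble rate divided by $\omega$. To our knowledge, the damping kernel and the bounds derived here for an enclosed GW source have not been given before.

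## III. Heating and damping with back-reaction

Perturbations vary as $e^{-i\omega t}$. Complex amplitudes are root-mean-square values, so that the time average of a product is $\mathrm{Re}(\bar ab)$. We work with one real spherical harmonic, with $\ell\ge2$ and either parity. A rotating pattern is a sum of two such harmonics.

### A. A general static star

The background is a static, spherical, asymptotically flat perfect-fluid star, with lapse $N$ and spatial metric $\gamma_{ab}$. Both the metric and the fluid are perturbed. Let $\theta_{ab}$ be the rate of strain of the fluid and $\sigma_{ab}$ its trace-free part. These tensors vanish in the background and so are gauge invariant.

The linearized Einstein–Euler equations follow from a quadratic action for the metric perturbation $h_{ab}$ and the displacement $\xi^a$. The conserved energy current of this action gives the GW flux at infinity [14]. A first-order spatial stress $\Pi^{ab}$ is added to the fluid by the term $\frac12\int\Pi^{ab}\Delta g_{ab}\sqrt{-g}\,d^4x$, where $\Delta g_{ab}=h_{ab}+2\nabla_{(a}\xi_{b)}$. The spatial part of $\partial_t\Delta g_{ab}$ is $2N\theta_{ab}$, so the energy law averaged over a period is

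$$
|Z_{\rm out}|^2-|Z_{\rm in}|^2=\mathrm{Re}\langle\Pi,\theta\rangle,\qquad
\langle\Pi,\theta\rangle=\int N^2\,\bar\Pi^{ab}\theta_{ab}\,dV. \tag{4}
$$

Here $Z_{\rm out}$ and $Z_{\rm in}$ are the wave amplitudes at infinity, normalized so that $|Z|^2$ is a power. We assume that $\Pi$ and $Z_{\rm in}$ determine a unique regular solution, which excludes the frequencies of non-radiating modes.

Time reversal sends $(\Pi,\theta)$ to $(\bar\Pi,-\bar\theta)$ and exchanges incoming with outgoing waves. The unforced solution $\Psi_J$ is unique up to a factor, so we may take its rate of strain $\theta_J$ to be real. We fix its size, and the phase convention for $Z_{\rm out}$, by $Z_{\rm out}=1$.

Let $\Psi_\Pi$ be the solution with stress $\Pi$ and no incoming wave. Denote its rate of strain by $\theta_\Pi$ and its outgoing amplitude by $Z_\Pi$. Applying Eq. (4) to $\alpha\Psi_J+\Psi_\Pi$ gives

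$$
|\alpha+Z_\Pi|^2-|\alpha|^2=\mathrm{Re}\langle\Pi,\alpha\theta_J+\theta_\Pi\rangle
$$

for all complex $\alpha$. Therefore

$$
Z_\Pi=\tfrac12\langle\theta_J,\Pi\rangle,\qquad |Z_\Pi|^2=\mathrm{Re}\langle\Pi,\theta_\Pi\rangle. \tag{5}
$$

If $\Pi$ is real, $\Psi_\Pi$ minus its time reverse is unforced and has outgoing amplitude $Z_\Pi$. It therefore equals $Z_\Pi\Psi_J$, and so

$$
\mathrm{Re}\,\theta_\Pi=\tfrac12Z_\Pi\,\theta_J\qquad(\Pi\ \text{real}). \tag{6}
$$

We represent the GW source by a prescribed real stress in the core. In flat space this amounts to prescribing its multipole moment. We scale it so that without viscosity the outgoing amplitude is 1, and call the resulting rate of strain $\theta_0$.

The shell has shear viscosity $\eta(r)$, bulk viscosity $\zeta(r)$ and relaxation time $\tau(r)$, all non-negative. Its stress obeys the linear Israel–Stewart law [15], with $\tau=0$ giving Navier–Stokes:

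$$
\Pi=-M\vartheta,\qquad \vartheta=\frac{\theta}{1-i\omega\tau/N},\qquad
(M\theta)_{ab}=2\eta\sigma_{ab}+\zeta\,\theta^c{}_c\,\gamma_{ab}. \tag{7}
$$

Write $(\theta_1,\theta_2)_\eta=\langle M\theta_1,\theta_2\rangle$, and define

$$
R=\|\vartheta\|_\eta^2,\qquad R_0=\|\theta_0\|_\eta^2,\qquad A=\|\theta_J\|_\eta^2 . \tag{8}
$$

Then $R=-\mathrm{Re}\langle\Pi,\theta\rangle$ is the true heating power, in units of the inviscid GW power. $R_0$ is its value without back-reaction. $A$ is the first-order probability that the shell absorbs an incident wave. Both $R_0$ and $A$ are computed from inviscid solutions.

The viscous solution has $\theta=\theta_0+\theta_\Pi$ and outgoing amplitude $\mathcal T=1+Z_\Pi$. Substituting Eq. (7) into Eq. (5) gives

$$
\mathcal T-1=-\tfrac12(\theta_J,\vartheta)_\eta,\qquad
R+|\mathcal T-1|^2=\mathrm{Re}(\vartheta,\theta_0)_\eta. \tag{9}
$$

The Cauchy–Schwarz inequality now gives our first result. **For all $\eta$, $\zeta$ and $\tau$,**

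$$
\boxed{\,R\le R_0,\qquad |\mathcal T-1|\le\tfrac12\sqrt{AR}\le\tfrac12\sqrt{AR_0}.\,} \tag{10}
$$

To find the limit of small viscosity, take smooth profiles $\eta,\zeta,\tau$, all proportional to a parameter $\epsilon$. The field $\vartheta$ solves

$$
(1-i\omega\tau/N)\vartheta+\theta_{M\vartheta}=\theta_0 .
$$

The proof of $R\le R_0$ shows that, for any right-hand side, the $\eta$-norm of the solution is at most that of the right-hand side. The difference $\vartheta-\theta_0$ solves the same equation with right-hand side $i\omega\tau\theta_0/N-\theta_{M\theta_0}$, whose $\eta$-norm is $O(\epsilon^{3/2})$. We may thus replace $\vartheta$ by $\theta_0$ in Eq. (9) with an error $O(\epsilon^2)$. Since $\mathrm{Re}\,\theta_0=\theta_J/2$ by Eq. (6),

$$
\boxed{\,R=R_0+O(\epsilon^2),\qquad 1-|\mathcal T|^2=\tfrac12A+O(\epsilon^2).\,} \tag{11}
$$

The outgoing wave therefore loses the power $A/2$. The rest of the heat, $R_0-A/2$, is additional work done by the source.

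By Eq. (4), the source supplies a total power $|\mathcal T|^2+R$. The fraction that escapes is

$$
F=\frac{|\mathcal T|^2}{|\mathcal T|^2+R}. \tag{12}
$$

The square of Eq. (3) agrees with $F$ to first order, which is the sense in which that law is correct. However, when $AR_0\ll1$, Eq. (10) gives $F\gtrsim1/(1+R_0)$, however large $R_0$ is. In this regime neither the amplitude nor the escaping fraction falls exponentially.

### B. The Minkowski background

In flat space the inviscid fluid is at rest in transverse-traceless (TT) coordinates, so $\theta_0=\frac12\partial_th^{TT}$. Each Cartesian component obeys the Helmholtz equation. Its part with orbital angular momentum $L$ is therefore proportional to the outgoing spherical Hankel function $\mathsf h_L(x)$.

The coefficients are fixed at infinity by the expansion of the TT harmonics in orthonormal pure-orbital harmonics [16]. For electric parity their squares are

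$$
w_{\ell-2}=\frac{(\ell+1)(\ell+2)}{2(2\ell-1)(2\ell+1)},\quad
w_\ell=\frac{3(\ell-1)(\ell+2)}{(2\ell-1)(2\ell+3)},\quad
w_{\ell+2}=\frac{\ell(\ell-1)}{2(2\ell+1)(2\ell+3)} .
$$

For magnetic parity they are $w_{\ell-1}=(\ell+2)/(2\ell+1)$ and $w_{\ell+1}=(\ell-1)/(2\ell+1)$. The GW flux is $c^3|\theta_0|^2/(8\pi G)$, so a wave of unit power has

$$
r^2\oint|\theta_0|^2d\Omega=\frac{8\pi G}{c^3}D_\ell(x),\qquad D_\ell=x^2\sum_Lw_L|\mathsf h_L(x)|^2. \tag{13}
$$

For the mass quadrupole, $(w_0,w_2,w_4)=(\frac25,\frac47,\frac1{35})$, and Eq. (13) reproduces the polynomial in Eq. (2). It also reproduces the $\ell=3$ and $\ell=4$ polynomials of Ref. [7].

The field $\theta_J=2\,\mathrm{Re}\,\theta_0$ is regular at the origin, so it is obtained by replacing $\mathsf h_L$ with $2j_L$. To first order in $\eta$, Eq. (11) becomes

$$
1-|\mathcal T|^2=\frac{16\pi G}{c^3}\int\eta\,K_\ell(x)\,dr,\qquad K_\ell=2x^2\sum_Lw_L\,j_L(x)^2. \tag{14}
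$$

At large $x$, $K_\ell$ oscillates about 1 and Eq. (1) is recovered. At small $x$, for electric parity, $D_\ell\propto x^{-2\ell-4}$ whereas $K_\ell\propto x^{2\ell-2}$. Near-zone damping is thus weaker than Hawking's rate, and more so for higher multipoles.

For the mass quadrupole, $w_L\le\frac25(2L+1)$. Together with $\sum_L(2L+1)j_L^2=1$, this gives

$$
K_2\le\tfrac45x^2,\qquad A\le\frac{128\pi G}{5c^3}\int\eta\,x^2dr. \tag{15}
$$

### C. Saturation at large viscosity

The bounds (10) grow with $\eta$. To improve them we adopt the model of Ref. [4], a pressureless Navier–Stokes test shell in flat space, with free surfaces. The viscous force is kept exactly. The shell's own gravity is neglected in its motion, and its radiation is given by the first of Eqs. (9).

Let $v$ be the fluid velocity in TT coordinates and $\nabla v$ its symmetrized gradient. Put $\langle u,v\rangle_\rho=\int\rho\,\bar u\cdot v\,dV$. For an imposed rate of strain $s$, the equation of motion and its boundary conditions read

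$$
(\nabla u,\theta[s])_\eta=i\omega\langle u,v\rangle_\rho\quad\text{for all }u,\qquad \theta[s]=s+\nabla v. \tag{16}
$$

The physical case is $s=\theta_0$. Let $\Gamma\ge0$ be the self-adjoint operator defined by $\langle u,\Gamma v\rangle_\rho=(\nabla u,\nabla v)_\eta$. The linear map $s\mapsto\theta[s]$ has three properties.

(i) Taking $u=v$ in Eq. (16) gives $\|\theta[s]\|_\eta^2=\mathrm{Re}(s,\theta[s])_\eta$. Hence $\|\theta[s]\|_\eta\le\|s\|_\eta$.

(ii) If $s=\nabla y$, then $\theta[s]=\nabla(v+y)$ with $v+y=-i\omega(\Gamma-i\omega)^{-1}y$. By the spectral theorem,

$$
\|\theta[\nabla y]\|^2_\eta=\Big\langle y,\frac{\omega^2\Gamma}{\Gamma^2+\omega^2}\,y\Big\rangle_\rho\le\frac\omega2\|y\|_\rho^2, \tag{17}
$$

$$
(\nabla y',\theta[\nabla y])_\eta=-\frac{i\omega}{2}\langle y',(1+\mathcal U)y\rangle_\rho, \tag{18}
$$

where $\mathcal U=(\Gamma+i\omega)(\Gamma-i\omega)^{-1}$ is unitary.

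(iii) By Eq. (16), $(\bar s_1,\theta[s_2])_\eta=(\overline{\theta[s_1]},\theta[s_2])_\eta-i\omega\langle\bar v_1,v_2\rangle_\rho$. This is symmetric under exchange of the labels 1 and 2.

Now choose any decompositions $\theta_0=\nabla y_0+s_0$ and $\theta_J=\nabla y_J+s_J$, with $y_J$ real. Define

$$
R_c=\frac\omega2\|y_0\|_\rho^2,\quad R_h=\|s_0\|_\eta^2,\quad
A_c=\frac\omega2\|y_J\|_\rho^2,\quad A_h=\|s_J\|^2_\eta,\quad
\delta=\frac\omega4|\langle y_J,y_0\rangle_\rho| .
$$

Our second result is that, **for every viscosity profile,**

$$
\boxed{\,\sqrt R\le\sqrt{R_c}+\sqrt{R_h},\qquad
|\mathcal T-1|\le\tfrac12\big(\sqrt{A_c}+\sqrt{A_h}\big)\big(\sqrt{R_c}+\sqrt{R_h}\big)+\delta.\,} \tag{19}
$$

The first inequality follows from (i), Eq. (17) and the triangle inequality. For the second, write

$$
(\theta_J,\theta[\theta_0])_\eta=(s_J,\theta[\theta_0])_\eta+(\nabla y_J,\theta[s_0])_\eta+(\nabla y_J,\theta[\nabla y_0])_\eta .
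$$

The first term has modulus at most $\sqrt{A_hR}$. The second is bounded by $\sqrt{A_cR_h}$, using (iii) and Eq. (17). The third is bounded by $2\delta+\sqrt{A_cR_c}$, using Eq. (18). Equation (9) completes the proof.

#### 1. The quadrupole

We evaluate Eq. (19) for a mass quadrupole $Q_{ab}$, with $\zeta=0$ as in Ref. [4]. Set $c=1$ for the moment and let $\psi=e^{i\omega r}/r$. In harmonic coordinates [16],

$$
h_{00}=GQ_{ab}\partial_a\partial_b\psi,\quad h_{0i}=-2i\omega GQ_{ib}\partial_b\psi,\quad h_{ij}=h_{00}\delta_{ij}-2\omega^2GQ_{ij}\psi .
$$

Take $y_0$ to be the velocity of free particles in these coordinates. Then $s_0=\frac12\partial_th_{ij}$, whose trace-free part $i\omega^3GQ_{ij}\psi$ has no near-zone enhancement. The geodesic equation $\partial_ty_{0i}=\frac12\partial_ih_{00}-\partial_th_{0i}$ gives

$$
y_{0i}=G\omega^3\Big[\tfrac12\mathsf h_3(x)\big(n_iQ_{ab}n_an_b-\tfrac25Q_{ib}n_b\big)+\tfrac95\mathsf h_1(x)\,Q_{ib}n_b\Big],
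$$

where $n$ is the unit radial vector. The two angular vectors are orthogonal on the sphere, with mean squares $\frac2{25}|Q|^2$ and $\frac13|Q|^2$. Also,

$$
x^2|\mathsf h_1|^2=1+x^{-2},\qquad x^2|\mathsf h_3|^2=1+6x^{-2}+45x^{-4}+225x^{-6}.
$$

Setting the GW power $G\omega^6|Q|^2/5$ equal to 1 and restoring $c$, we obtain

$$
R_c=\frac{\pi G}{\omega c}\int\rho\Big(\frac{45}{x^6}+\frac9{x^4}+\frac{12}{x^2}+11\Big)dr,\qquad
R_h=\frac{40\pi G}{c^3}\int\eta\,dr. \tag{20}
$$

All of the near-zone enhancement is in $R_c$, which does not contain the viscosity. The term $R_h$ is only $5/2$ times Hawking's value.

For the regular wave take $y_J=r\,\theta_J(0)\cdot n$, so that $s_J=\theta_J-\theta_J(0)$. Section III B gives $4\pi r^2|\theta_J(0)|^2=64\pi Gx^2/(5c^3)$. Only the $\mathsf h_1$ part of $y_0$ overlaps $y_J$, and so

$$
A_c=\frac{32\pi G}{15\,\omega c}\int\rho\,x^4dr,\qquad
\delta=\frac{12\pi G}{5\,\omega c}\int\rho\,x\sqrt{1+x^2}\,dr, \tag{21}
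$$

$$
A_h=\frac{64\pi G}{c^3}\int\eta x^2\Big[\tfrac25(1-j_0)^2+\tfrac47j_2^2+\tfrac1{35}j_4^2\Big]dr\le\frac{8\pi G}{9c^3}\int\eta\,x^6dr. \tag{22}
$$

The last step holds for $x\le9$, by $1-j_0\le x^2/6$ and $|j_L|\le x^L/(2L+1)!!$.

For a thick uniform shell in the near zone, $R_c\simeq9\pi G\rho/(\omega^2x_i^5)$. Equation (2) reaches this value at

$$
\eta_*\simeq\rho\,\omega r_i^2/80. \tag{23}
$$

Back-reaction cannot be neglected above $\eta_*$. This is lower than the plane-wave threshold of Ref. [7] by the factor $x_i^2/80$.

#### 2. Sharpness

In the near-zone limit, $y_0\propto\nabla(Y/r^3)$ and $s_0\to0$, where $Y$ is a real normalized $\ell=2$ harmonic. The bound $R\le R_c$ then holds for any $\zeta$, including the incompressible limit.

Consider a thin incompressible shell moving with velocity $aYn+b\nabla_\Omega Y$. Its tangential rate of strain has trace $(2a-6b)Y/r$, and the squared norm of the trace-free part is $12b^2/r^2$. The free faces remove the radial–tangential shear, and incompressibility fixes $\theta_{rr}$. The dissipation is therefore $\eta[3(2a-6b)^2+24b^2]/r^2$.

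In the orthonormal variables $(a,\sqrt6\,b)$ this means

$$
\Gamma=\frac{\eta}{\rho r^2}\begin{pmatrix}12&-6\sqrt6\\-6\sqrt6&22\end{pmatrix},\qquad y_0\propto(-3,\sqrt6).
$$

With $\kappa=\eta/(\rho\omega r^2)$, Eq. (17) gives

$$
\frac{R}{R_c}=\frac{16\kappa\,(19+108\kappa^2)}{5\,(1+1060\kappa^2+2304\kappa^4)}. \tag{24}
$$

At $\kappa=2/65$ this exceeds $0.93$, so the near-zone bound cannot be lowered by 7%. At large $\kappa$ the heating *decreases* as $1/\eta$, because the shell becomes too stiff to shear.

### D. Pressure, self-gravity and resonances

A shell with restoring forces can resonate and exceed Eq. (19) at particular frequencies. We now show that it remains bounded on average. We work in the Newtonian near zone, with a stable hydrostatic shell whose support does no work.

A source with quadrupole moment $q=\int\delta\rho\,r^2Y\,dV$ produces the displacement $\xi=q\,\mathcal Gg$, where

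$$
\mathcal G=(\mathcal K-\omega^2-i\omega\Gamma)^{-1},\qquad g=\frac{4\pi G}{5}\nabla\frac{Y}{r^3}.
$$

The operator $\mathcal K$ contains pressure, buoyancy and self-gravity. It is real and self-adjoint [17], and stability means $\mathcal K\ge0$. Relaxation is included by dividing the viscosities in $\Gamma$ by $1-i\omega\tau$. With $m=\nabla(r^2Y)$, the total quadrupole moment divided by that of the bare source is

$$
\mathcal T=1+\langle m,\mathcal Gg\rangle_\rho .
$$

For $\mathcal K=0$ this agrees with the earlier definition, since $\langle m,g\rangle_\rho=0$.

For real $u$, let $\chi_u=\langle u,\mathcal Gu\rangle_\rho$ and $\xi_u=\mathcal Gu$. When $\omega$ lies in the first quadrant,

$$
\mathrm{Im}\,\chi_u=\mathrm{Im}(\omega^2)\,\|\xi_u\|_\rho^2+\mathrm{Re}\,\omega\,\Big\|\frac{\nabla\xi_u}{1-i\omega\tau}\Big\|_\eta^2\ge0 .
$$

On the positive imaginary axis $\mathcal G^{-1}\ge|\omega|^2$, so $0\le\chi_u\le\|u\|_\rho^2/|\omega|^2$. The Stieltjes representation theorem then gives

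$$
\chi_u=\int_0^\infty\frac{d\mu_u(z)}{z-\omega^2},\qquad \mu_u\ge0,\qquad \int d\mu_u\le\|u\|_\rho^2. \tag{25}
$$

The heating power is $\omega q^2\,\mathrm{Im}\,\chi_g$, while the near-zone $R_c$ corresponds to the power $q^2\|g\|_\rho^2/(2\omega)$. Stieltjes inversion of Eq. (25) therefore gives

$$
\boxed{\,\int_0^\infty\frac{R}{R_c}\,\frac{d\omega}{\omega}\le\pi.\,} \tag{26}
$$

For the amplitude, put $u_\pm=\lambda m\pm g/\lambda$ with $\lambda^2=\|g\|_\rho/\|m\|_\rho$. Since $\mathcal G$ is symmetric, $\mathcal T-1=\frac14(\chi_{u_+}-\chi_{u_-})$. Thus $\mathcal T-1=\int d\mu(z)/(z-\omega^2)$ for a real measure $\mu$ whose total variation is at most

$$
V=\|m\|_\rho\|g\|_\rho=4\sqrt6\,\pi G\Big(\int\rho r^4dr\int\rho r^{-6}dr\Big)^{1/2}. \tag{27}
$$

Write a band $\omega_1<\omega<\omega_2$ as $\omega^2=z_0+s$ with $|s|<d$. Average over it with the positive weight $\phi(s)=(\pi d)^{-1}\mathrm{arccosh}(d/|s|)$, which satisfies

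$$
\int_{-d}^d\phi\,ds=1,\qquad \int_{-d}^d\frac{\phi(s)\,ds}{z-s}=\frac1d\arcsin\frac dz .
$$

Both identities follow on multiplying by $d$ and differentiating with respect to $d$. Since $|\mathrm{Re}\arcsin|\le\pi/2$, the average of $\mathrm{Re}\,\mathcal T-1$ has modulus at most $\pi V/(2d)$. Hence

$$
\boxed{\,\int\phi\,|\mathcal T|\,ds\ \ge\ 1-\frac{\pi V}{\omega_2^2-\omega_1^2}.\,} \tag{28}
$$

The argument applies with $\omega^2$ shifted by any positive imaginary part, and the real band is understood as the limit. Equations (26) and (28) hold for every equation of state that gives a stable shell, and for all $\eta$, $\zeta$ and $\tau$.

## IV. Astrophysical and cosmological scenarios

All numbers below are evaluations of closed formulas. For the shell scenarios we use flat-space values of $R_0$ and $A$, to allow direct comparison with Ref. [4].

### A. The binary neutron star merger

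#### 1. Overview

Ref. [4] takes $r_i=12$ km, $r_o=24$ km and $\rho=10^{16}$ kg/m³, with $f=1$–$2$ kHz and $\eta=10^{24}$–$10^{30}$ kg/m/s. The GW energy is $\Delta E_{GW}\le2.6\times10^{45}$ J and the specific heat is $C=5.84$ J/kg/K. Table I lists the resulting integrals, and Table II gives the better of the bounds (10) and (19).

**Table I.** Integrals for the BNS shell, with $\eta$ in kg/m/s. The entries for $A$ and $A_h$ are the bounds (15) and (22).

| | 1 kHz | 2 kHz |
|---|---|---|
| $R_0$ | $4.22\times10^{-24}\eta$ | $1.72\times10^{-26}\eta$ |
| $A$ | $3.53\times10^{-31}\eta$ | $1.41\times10^{-30}\eta$ |
| $R_c$ | 470 | 4.10 |
| $R_h$ | $3.74\times10^{-30}\eta$ | $3.74\times10^{-30}\eta$ |
| $A_c$ | $7.07\times10^{-4}$ | $5.65\times10^{-3}$ |
| $A_h$ | $3.81\times10^{-34}\eta$ | $2.44\times10^{-32}\eta$ |
| $\delta$ | 0.013 | 0.015 |

**Table II.** Heating ratio and amplitude factor, without and with back-reaction.

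| $f$ (kHz) | $\eta$ | $R_0$ | Upper bound on $R$ | Amplitude from Eq. (3) | Lower bound on $\lvert\mathcal T\rvert$ |
|---|---|---|---|---|---|
| 1 | $10^{24}$ | 4.2 | $R_0$ | 0.12 | 0.999 |
| 1 | $10^{26}$ | 422 | $R_0$ | $e^{-211}$ | 0.93 |
| 1 | $10^{28}$ | $4.2\times10^4$ | 480 | $\approx0$ | 0.67 |
| 1 | $10^{30}$ | $4.2\times10^6$ | 560 | $\approx0$ | 0.44 |
| 2 | $10^{24}$ | 0.017 | $R_0$ | 0.99 | 0.9999 |
| 2 | $10^{26}$ | 1.7 | $R_0$ | 0.42 | 0.99 |
| 2 | $10^{28}$ | 172 | 5.0 | $e^{-86}$ | 0.88 |
| 2 | $10^{30}$ | $1.7\times10^4$ | 16 | $\approx0$ | 0.52 |

#### 2. GW heating

Equation (2) reaches $R_c$ at $\eta\approx1.1\times10^{26}$ kg/m/s for 1 kHz, and at $2.4\times10^{26}$ kg/m/s for 2 kHz. Over the whole parameter range $R\le560$, a reduction of the maximum by a factor of at least 7500.

The shell has mass $M_s=5.1\times10^{29}$ kg, and its mean temperature rise is $R\,\Delta E_{GW}/(CM_s)$. The maximum falls from $3.7\times10^{21}$ K to below $5\times10^{17}$ K.

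Even that value requires a source maintained against its losses. If $\Delta E_{GW}$ is instead the whole energy available, the mean rise is below $9\times10^{14}$ K. These temperatures serve only for comparison, since $C$ would not remain constant.

#### 3. GW damping

The amplitude bound in Eq. (19), evaluated with Eqs. (20)–(22), increases with $\eta$. It is built from sums, products and square roots of positive power laws in $\omega$, so it is convex in $\ln\omega$ and is largest at an end of the band. Table II therefore gives

$$
|\mathcal T|\ge0.44 \tag{29}
$$

over the whole parameter range, where Ref. [4] found values down to zero.

Equation (28) gives an independent bound that includes pressure and self-gravity. Here $V=2.25\times10^7\,\mathrm{s^{-2}}$ and $\omega_2^2-\omega_1^2=1.184\times10^8\,\mathrm{s^{-2}}$. The weighted mean of $|\mathcal T|$ over 1–2 kHz is thus at least 0.40 at any viscosity.

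Higher multipoles behave similarly. Take $\ell=3$, $f=1.46$ kHz and $\eta=10^{24}$ kg/m/s, a case considered in Ref. [7]. Then $R_0\approx161$ and $A\le2.2\times10^{-8}$. Equation (3) predicts an amplitude of about $e^{-81}$, whereas Eq. (10) gives $|\mathcal T-1|<10^{-3}$.

#### 4. Discussion

Viscosity can still reduce the total radiated energy, by shortening the signal. A slowly decaying free oscillation radiates the fraction $F$ of its energy given by Eq. (12). For $\eta=10^{28}$ kg/m/s, we find $F>0.13$ at 2 kHz and $F>9\times10^{-4}$ at 1 kHz. Decay of the signal in time is also what viscous merger simulations report [18].

The leading near-zone heating power, $R_0\dot E_{GW}$, is independent of $c$, because it is Newtonian tidal dissipation. A simulation with gravity and viscosity already contains it, and adding it as a separate heat source would count it twice.

The test-shell approximation requires $4\pi G\rho/\omega^2$ and $16\pi G\eta/(c^2\omega)$ to be small. The first is at most 0.22. The second is at most 0.06 for $\eta\le10^{28}$ kg/m/s, but reaches 6 at $10^{30}$ kg/m/s. The rows at that highest viscosity are therefore statements about the model of Ref. [4] only. Equation (28) does not need this approximation, but it omits relativistic corrections, which may be appreciable since $x_o\approx1$ at 2 kHz.

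### B. Core-collapse supernovae

#### 1. Heating and damping

Following Ref. [4], take a shell from 10 to 30 km with $\rho=10^{15}$ kg/m³. Write $\eta=10^{25}\eta_{25}$ kg/m/s and $f=f_3$ kHz, with $\eta_{25}\le1$ and $f_3\le1$. Equations (2) and (15) give $R_0\le152\,\eta_{25}f_3^{-8}$ and $A\le7.6\times10^{-6}\eta_{25}f_3^2$. Equations (10) and (19) then give

$$
R\le\min\big(152\,\eta_{25}f_3^{-8},\ 120f_3^{-7}\big),\qquad
|\mathcal T-1|\le0.017\,\eta_{25}f_3^{-3}. \tag{30}
$$

#### 2. Discussion

Above 500 Hz the amplitude changes by less than 14% throughout the viscosity range. For $\eta=10^{23}$ kg/m/s it changes by at most 17% down to 100 Hz.

With $\Delta E_{GW}\le10^{39}$ J, heating comparable to an explosion energy of $10^{44}$ J needs $R\ge10^5$. This is excluded above 390 Hz. Equation (30) does not exclude it at lower frequencies, where the energy would have to come from the motion of the core. Near 100 Hz we also have $4\pi G\rho>\omega^2$, so $R_0$ and $A$ should be computed on a self-gravitating background.

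### C. Primordial gravitational waves

#### 1. Overview

Ref. [4] found complete damping of GWs from an electroweak phase transition for source radii near $10^{-9}$ m. In a homogeneous plasma, however, each TT Fourier mode evolves independently of the other modes and of the scalar and vector fields near the source. The size of the source affects only the initial spectrum. We now derive an explicit form of the estimate of Ref. [13], valid for any history of the viscosity.

#### 2. Damping

Set $c=1$. In the radiation era the scale factor $a$ is proportional to the conformal time $u$, and the Hubble rate is $\mathcal H=1/(au)$. With primes denoting $d/du$ and dots the cosmic time derivative, a real mode obeys

$$
h''+\frac2uh'+k^2h=16\pi Ga^2\Pi,\qquad \tau(\dot\Pi+4\mathcal H\Pi)+\Pi=-\eta\dot h .
$$

Let $\alpha=\eta/(\tau w)$, where $w=\mathcal H^2/(2\pi G)$ is the enthalpy density. Causality requires $\frac13+\frac43\alpha\le1$ [19], so $\alpha\le\frac12$. Define

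$$
p=16\pi Ga^2u\,\Pi,\qquad W=e^{iku}\big[(uh)'-ikuh\big].
$$

Then

$$
W'=e^{iku}p,\qquad p'=-Bp-8\alpha h'/u,\qquad B=a/\tau+1/u>0 .
$$

Without viscosity, $W$ is the constant complex amplitude of the mode.

Consider a wave created by an impulse at $u_*$, so that $p(u_*)=0$. A general source is a superposition of such impulses. The equation for $p$ implies

$$
|p(u)|+\int_{u_*}^uB|p|\,du\le4\int_{u_*}^u\frac{|h'|}{u}\,du .
$$

Integrating $W'$ by parts therefore gives

$$
|W-W_*|\le\frac1k\Big(|p|+\int_{u_*}^u|p'|\,du\Big)\le\frac8k\int_{u_*}^u\frac{|h'|}{u}\,du .
$$

Let $\varepsilon=1/(ku_*)=\mathcal H_*/\omega_*$. Since $uh'=(uh)'-h$, we have $|uh'|\le\sqrt{1+\varepsilon^2}\,|W|$. Gronwall's inequality then yields

$$
\Big|\frac{W}{W_*}-1\Big|\le\exp\big(8\varepsilon\sqrt{1+\varepsilon^2}\big)-1. \tag{31}
$$

For a Navier–Stokes fluid, $p=-16\pi G\eta a\,uh'$. Direct integration gives the same bound with the exponent $16\pi G\sqrt{1+\varepsilon^2}\int\eta\,dt$.

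#### 3. Discussion

Ref. [4] uses a Hubble radius of $6\times10^{-4}$ m. For a wavelength equal to its bubble radius, $1.6\times10^{-5}$ m, Eq. (31) limits the change in amplitude to 3.5%. For a wavelength of $10^{-9}$ m the limit is $2.2\times10^{-6}$.

With the values $f=10^{12}$ Hz and $\eta=5\times10^{11}$ kg/m/s of Ref. [4], and a plasma lasting $10^{-5}$ s, the Navier–Stokes bound is $2\times10^{-19}$ for every source radius. There is thus no transition to complete damping for small bubbles. Viscous decay of the fluid motions that generate the GWs is a separate effect, which these bounds do not address.

## V. Summary and conclusions

On a static relativistic star, GW heating is bounded by the dissipation integral of the outgoing inviscid solution. The leading GW damping is half the dissipation integral of the regular solution. The two agree on average in the wave zone, but near a quadrupole source their flat-space kernels behave as $315/x^8$ and $4x^2/5$. Once the fluid is allowed to respond to the viscous force, near-zone heating saturates at a value set by the density.

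For the parameters of Ref. [4], these results exclude complete damping of the amplitude for the post-merger signal, for supernova signals above 500 Hz, and for primordial GWs. Heating can remain important as a drain on the energy of the source.

The analysis is linear and omits rotation, so the numbers are bounds within idealized models. Equations (10) and (11) apply on curved stellar backgrounds such as those of Ref. [6]. Using them there requires only the regular and the source-driven inviscid solutions, which we have not computed.
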